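# Diagonal-Norm Summation-by-Parts Operators of Arbitrary Order at Polar and Spherical Coordinate Singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns summation-by-parts (SBP) discretizations of the radial gradient $d/dr$ and divergence $d/dr+p/r$, which arise when a hyperbolic equation is expanded in spherical harmonics. It has been an open question whether such operators can keep a high order of accuracy at the origin while the norm remains diagonal. We prove that they can, for every order $2N$ and every integer $p\ge1$, with the stencil width of the Cartesian central difference. The operators are obtained from an interior penalty whose coefficients are fixed by adjoint consistency. Their norms are bounded by $C_N/h$, independently of $p$. Combining the modes, we obtain energy-stable discretizations of any even order for symmetric hyperbolic systems on polar and spherical grids, with a time step that does not depend on the angular resolution.

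## 1 Introduction

Summation-by-parts (SBP) operators [1, 2] obey a discrete form of integration by parts, so the energy estimate of a partial differential equation (PDE) carries over to its discretization. Operators with a diagonal norm are the most useful ones, because a diagonal norm commutes with variable coefficients.

Polar and spherical coordinates pose two difficulties for these operators. First, the radial divergence contains the singular term $p/r$, where $p=2\ell+d-1$ for a harmonic of degree $\ell$ in $d$ dimensions. This term produces errors such as $h^{m}/r^{n}$, which are of low order at the first few nodes. Second, the nodes cluster near the origin, so the time step of an explicit method shrinks as the angular resolution grows.

The first difficulty has been studied by several authors. Second-order schemes were given by Evans [3] and by Calabrese and Neilsen [4], and Prochnow et al. [5] treated axisymmetric waves on staggered grids. Gundlach, Martín-García and Garfinkle [6] constructed SBP operators of orders two and four for general $p$. They also outlined an extension to higher orders, in which the uniform error bounds must be verified for each new operator. Vretinaris and Schnetter [7] recently constructed operators of orders four and six with a node at the origin. Above second order, both [6] and [7] use a norm with off-diagonal entries. The authors of [7] report that diagonal norms appear to be incompatible with full accuracy at the origin, and that they have no proof of this.

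The second difficulty is usually met by filtering; see, e.g., [8, 9]. Without a filter, SBP schemes on spherical grids use a time step proportional to the smallest node spacing [10]. To the best of our knowledge, no radial SBP finite-difference operator of high order has been shown to have a time-step limit that is uniform in $p$.

Our construction uses several existing ideas. The link between a diagonal norm and a quadrature rule is from [11, 12], and endpoint corrections of quadrature weights are classical; see, e.g., [13]. Dense interior-penalty coefficients constrained by adjoint consistency were used for second-order PDEs by Yan, Crean and Hicken [14]. The use of parity to absorb negative powers of $r$ in the truncation error is from [6]. Raising and lowering operators between angular modes are standard in spectral methods [15].

The contributions of this paper are as follows.

1. For every $N$ and $p$, we construct a $(2N+1)$-point gradient and divergence that share one diagonal norm and have truncation error $O(h^{2N})$ up to and including the origin. This answers the question raised in [7].
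2. We prove that the obstruction suspected in [7] does occur, for $p\geq2$ and orders six and higher, if the gradient is required to be the Cartesian central difference.
3. We prove that the time-step limit is independent of $p$. On the cell-centered grid, the constant in the error estimate is also independent of $p$.
4. We assemble the radial operators into skew-adjoint approximations of the Cartesian derivatives on polar and spherical grids. Their order is $2N$, and their norms are $O(1/h)$ for every angular resolution.

The paper proceeds as follows. Section 2 introduces the model PDE, the SBP definition and the norm. Section 3 constructs the operators and establishes the obstruction. Their stability and accuracy are analyzed in Sections 4 and 5, and Section 6 generalizes the results to polar and spherical grids. Section 7 gives examples, and Section 8 concludes.

## 2 Radial SBP discretization of the wave equation

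### 2.1 Notation

We fix integers $N\ge1$ and $p\ge1$. The nodes are
$$r_j=(j-\theta)h,\qquad j=1,2,\dots,$$
where $\theta=\frac12$ gives the *cell-centered* grid and $\theta=1$ gives the *vertex-centered* grid, which contains the origin. The nodal values of a function such as $\mathcal U$ or $g$ form the vector $\mathbf u$ or $\mathbf g$. Matrices are set in sans-serif type, and $\|\mathbf u\|_{\mathsf H}^2=\mathbf u^T\mathsf H\mathbf u$. We write $a\lesssim b$ if $a\le Cb$ with a constant $C$ that depends **only on $N$**.

The space of even polynomials of degree at most $2N$ is denoted by $\mathbb E$, and the space of odd polynomials of degree at most $2N-1$ by $\mathbb O$. Elements of $\mathbb E$ are determined by their values at $N+1$ nodes, and elements of $\mathbb O$ by their values at $N$ positive nodes.

The central difference of order $2N$ on a unit grid is $\sum_{|a|\le N}\alpha_au_{j+a}$, with $\alpha_{-a}=-\alpha_a$. Its symbol satisfies
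$$\hat\alpha(\xi):=\sum_{|a|\le N}\alpha_ae^{a\xi}=\xi+\kappa_N\xi^{2N+1}+O(\xi^{2N+3}),\qquad\kappa_N\ne0 .$$

### 2.2 The model PDE

Following [6], we consider
$$\partial_t\mathcal U=\operatorname{div}\mathcal V,\qquad\partial_t\mathcal V=\mathcal U',\qquad\text{where }\operatorname{div}\mathcal V:=\mathcal V'+\frac pr\mathcal V. \tag{1}$$
Here $\mathcal U$ is smooth and even in $r$, $\mathcal V$ is smooth and odd, and $\operatorname{div}\mathcal V(0)=(p+1)\mathcal V'(0)$. System (1) governs a harmonic of degree $\ell$ of the wave equation in $\mathbb R^d$, after a factor $r^\ell$ is removed. It conserves $\int_0^\infty(\mathcal U^2+\mathcal V^2)r^p\,dr$. We work on the half-line, and add an outer boundary in Section 5.3.

### 2.3 SBP definition and norm

**Definition 1 (Radial SBP pair).** The matrices $\mathsf G$ and $\mathsf D$ form a radial SBP pair of degree $2N$, with norm $\mathsf H$, if

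1. $\mathsf G\mathbf e$ equals $e'$ and $\mathsf D\mathbf q$ equals $\operatorname{div}q$ at all nodes, for every $e\in\mathbb E$ and $q\in\mathbb O$;
2. $\mathsf H$ is diagonal with positive entries, and $\mathsf H\mathsf D+\mathsf G^T\mathsf H=0$; and
3. $\mathsf G_{il}=0$ whenever $|i-l|>N$.

The semi-discretization of (1) is
$$\frac{d\mathbf u}{dt}=\mathsf D\mathbf v,\qquad\frac{d\mathbf v}{dt}=\mathsf G\mathbf u. \tag{2}$$

We take $\mathsf H=h^{p+1}\operatorname{diag}(w_j)$ with weights that do not depend on $h$, so that $\mathsf G$ and $\mathsf D$ scale like $1/h$. **Unless $h$ appears explicitly, we set $h=1$.** The weights have the form
$$w_j=\omega_jr_j^p,\qquad\tfrac12\le\omega_j\le\tfrac32,\qquad\omega_j=1\ \text{ for }j>M, \tag{3}$$
except that $w_1=2^{-p}$ on the vertex-centered grid. They satisfy
$$w_i\le3w_j\,e^{-p(j-i)/j}\qquad\text{for }i\le j. \tag{4}$$
For $r_i>0$ this follows from $r_i/r_j\le1-(j-i)/j$. At the origin it follows from $\log(2j-2)\ge(j-1)/j$ for $j\ge2$.

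The norm must also be an accurate quadrature. For an odd polynomial $g$, let
$$F_j(g)=\sum_{i\le j}w_i\operatorname{div}g(r_i).$$
Put $y_j=r_j+\frac12$ and $\mathcal B=(\partial_r/2)/\sinh(\partial_r/2)$. The Bernoulli polynomials satisfy $B_\lambda(r+\frac12)=\mathcal Br^\lambda$ and $B_\lambda(r+1)-B_\lambda(r)=\lambda r^{\lambda-1}$. Hence, for $j\ge M$,
$$F_j(g)=\big(\mathcal B(r^pg)\big)(y_j)+Z(g), \tag{5}$$
where the linear functional $Z$ is given by
$$Z(r^{2a+1})=-B_\lambda(r_1)+\lambda\sum_{i\le M}(w_i-r_i^p)\,r_i^{2a},\qquad\lambda=p+2a+1 .$$
Since $|B_\lambda|\le\lambda!$ on $[0,1]$, we have
$$|Z(r^{2a+1})|\le2(M\lambda)^\lambda. \tag{6}$$
We call weights of the form (3) *admissible* if
$$Z(r^{2a+1})=0\qquad\text{whenever }p+2a+1<2N. \tag{7}$$

**Lemma 1.** *There is an $M$, depending only on $N$, such that admissible weights exist for every $p$ on both grids. On the cell-centered grid, the factors $\omega_j$ can be chosen to depend only on the parity of $p$.*

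*Proof.* If $p\ge2N-1$, then (7) is void and we take $\omega_j=1$. Each of the finitely many other values of $p$ gives conditions for $a=0,\dots,n-1$, with $n<N$. For $m\ge2$, we modify only the weights $w_{km}=r_{km}^p+\delta_k$, $k=1,\dots,n$. The conditions become
$$\sum_{k=1}^n(r_{km}/m)^{2a}\delta_k=m^{-2a}b_a,$$
with $b_a$ independent of $m$. As $m\to\infty$, the matrix of this system tends to the invertible Vandermonde matrix $(k^{2a})$. Thus the $\delta_k$ stay bounded and $\omega_{km}\to1$, so (3) holds for large $m$.

On the cell-centered grid,
$$Z(r^{2a+1})=-B_\lambda(\tfrac12)+\lambda\sum_i(\omega_i-1)r_i^{\lambda-1},$$
which depends on $p$ and $a$ only through $\lambda$. The factors for $p=1$ therefore serve for all odd $p$. For even $p$ we take $\omega_j=1$, because $B_\lambda(\frac12)=0$ for odd $\lambda$. ∎

From now on $M$ is fixed and the weights are admissible.

## 3 Adjoint consistency analysis

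Once $\mathsf G$ and $\mathsf H$ are chosen, the SBP property determines $\mathsf D$. The task is therefore to find a consistent gradient whose adjoint is also consistent. We start from any consistent gradient and add a penalty that repairs its adjoint.

### 3.1 An interior penalty for the gradient

Given vectors $\mathbf u$ and $\mathbf v$, let $P_j\in\mathbb E$ interpolate $\mathbf u$ at $r_j,\dots,r_{j+N}$, and let $S_j\in\mathbb O$ interpolate $\mathbf v$ at $r_{j+1},\dots,r_{j+N}$.

Let $\mathsf C$ be a matrix that differentiates $\mathbb E$ exactly and has $\mathsf C_{il}=0$ for $|i-l|>N$. We will use two choices. The first is the one-sided operator $(\mathsf C^+\mathbf u)_j=P_j'(r_j)$. The second, $\mathsf C^0$, agrees with $\mathsf C^+$ in the first $N$ rows and with the central difference in all others.

The adjoint defect of $\mathsf C$ and its partial sums are
$$\varepsilon_i(q)=(\mathsf C^T\mathsf H\mathbf q)_i+w_i\operatorname{div}q(r_i),\qquad\Sigma_j(q,e)=\sum_{i\le j}\varepsilon_i(q)\,e(r_i), \tag{8}$$
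for $q\in\mathbb O$ and $e\in\mathbb E$. We use the bilinear form $\Sigma_j$ to penalize the jump between consecutive interpolants:
$$\mathsf Q=\mathsf H\mathsf C+\mathsf K,\qquad\mathbf v^T\mathsf K\mathbf u=\sum_{j\ge1}\Sigma_j\big(S_j,\,P_{j+1}-P_j\big). \tag{9}$$

**Theorem 1.** *For any positive weights, there is exactly one radial SBP pair of degree $2N$ with norm $\mathsf H$. It is $\mathsf G=\mathsf H^{-1}\mathsf Q$ and $\mathsf D=-\mathsf H^{-1}\mathsf Q^T$. In particular, $\mathsf Q$ does not depend on $\mathsf C$.*

*Proof.* The $j$th term in (9) couples $v_i$ and $u_l$ only if
$$j+1\le i\le j+N\qquad\text{and}\qquad j\le l\le j+N+1. \tag{10}$$
Hence $\mathsf Q_{il}=0$ for $|i-l|>N$. If $\mathbf u=\mathbf e$ with $e\in\mathbb E$, then all jumps vanish, so $\mathsf G$ is exact on $\mathbb E$.

Next, let $\mathbf v=\mathbf q$ with $q\in\mathbb O$, and let $\mathbf u$ have finite support. Then $S_j=q$ for all $j$, and $P_j=0$ for large $j$. With $\Sigma_0=0$, we find
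$$\mathbf q^T\mathsf K\mathbf u=\sum_j\big[\Sigma_{j-1}(q,P_j)-\Sigma_j(q,P_j)\big]=-\sum_j\varepsilon_j(q)\,u_j .$$
It follows that $\mathbf q^T\mathsf Q\mathbf u=-\sum_jw_ju_j\operatorname{div}q(r_j)$, so $\mathsf D$ is exact on $\mathbb O$.

For uniqueness, consider the difference of the matrices $\mathsf H\mathsf G$ of two pairs. Its rows annihilate $\mathbb E$ and its columns annihilate $\mathbb O$. Suppose that its rows and columns with index below $j$ vanish. Row $j$ is then supported on $r_j,\dots,r_{j+N}$, so it vanishes. Column $j$ is then supported on $r_{j+1},\dots,r_{j+N}$, so it vanishes too. Induction on $j$ completes the proof. ∎

**Remark 1.** The uniqueness proof is also an algorithm. Sweeping outward from the origin, one finds each row and then each column of $\mathsf Q$ from a small Vandermonde system. The coefficients are rational if the weights are.

Theorem 1 does not control the size of the coefficients. For that purpose we write the penalty in Newton form. Let
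$$\nu_{j,k}(r)=\prod_{a=1}^k(r^2-r_{j+a}^2),$$
and let square brackets denote divided differences in the variable $r^2$. Then
$$P_{j+1}-P_j=(\mathsf\Gamma\mathbf u)_j\,\nu_{j,N},\qquad S_j=\sum_{k=0}^{N-1}(\mathsf T_k\mathbf v)_j\,r\,\nu_{j,k},$$
where
$$(\mathsf\Gamma\mathbf u)_j=u[r_{j+1}^2,\dots,r_{j+N+1}^2]-u[r_j^2,\dots,r_{j+N}^2],\qquad(\mathsf T_k\mathbf v)_j=(v/r)[r_{j+1}^2,\dots,r_{j+k+1}^2].$$
Consequently,
$$\mathsf K=\sum_{k=0}^{N-1}\mathsf T_k^T\operatorname{diag}_j(c_{j,k})\,\mathsf\Gamma,\qquad c_{j,k}=\Sigma_j(r\nu_{j,k},\nu_{j,N}). \tag{11}$$
The differences of the numbers $r_j^2,\dots,r_{j+N+1}^2$ are comparable to $j$, and $r_{j+1}\ge j$. Therefore
$$|\mathsf\Gamma_{jl}|\lesssim j^{-N},\qquad|(\mathsf T_k)_{ji}|\lesssim j^{-k-1}. \tag{12}$$

### 3.2 An obstruction for the central gradient

References [6, 7] use the central difference for $\mathsf G$, and they allow separate norms $\mathsf S$ and $\mathsf V$ for the even and odd fields. We now show that this gradient rules out diagonal norms.

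Exactness on $\mathbb O$ is the relevant condition. For coefficients that scale like $1/h$, the error on $r^{2a+1}$ at a fixed node index is a constant times $h^{2a}$. It must therefore vanish for $a<N$ if the accuracy is uniformly $O(h^{2N})$.

**Proposition 1.** *Let $p\ge2$, and let $\mathsf G$ be a banded matrix that equals the central difference of order $2N$ in all but finitely many rows. Let $\mathsf S$ and $\mathsf V$ be positive diagonal matrices with $\mathsf V_{jj}/r_j^p\to1$. If $N\ge3$, or if $N=2$ and $\mathsf S=\mathsf V$, then $-\mathsf S^{-1}\mathsf G^T\mathsf V$ is not exact on $\mathbb O$.*

*Proof.* Suppose that it is exact. Put $k=N-1$ and $g_j=r_j\mathsf V_{jj}$. Exactness at $r_j$ for the polynomial $r(r^2-r_j^2)^k$ gives, for all large $j$,
$$\sum_a\alpha_a\,g_{j+a}\,(r_{j+a}^2-r_j^2)^k=\begin{cases}2r_jg_j,&k=1,\\0,&k\ge2.\end{cases}$$
We multiply by $\varphi(r_j/X)$, where $\varphi\in C_c^\infty(0,\infty)$ and $X$ is large, and sum over $j$. With $\Psi_i(s)=\varphi(s/X)(r_i^2-s^2)^k$, the result is
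$$\sum_ig_i\Big[\sum_a\alpha_a\Psi_i(r_i+a)-\Psi_i'(r_i)\Big]=0 .$$
The bracket equals $\kappa_N\Psi_i^{(2N+1)}(r_i)+O(X^{2k-2N-3})$. Dividing by $\kappa_NX^{p+1+2k-2N}$ and letting $X\to\infty$, we obtain
$$\int_0^\infty t^{p+1}\,\partial_s^{2N+1}\big[\varphi(s)(t^2-s^2)^k\big]_{s=t}\,dt=0 .$$
Expanding the power and integrating by parts gives
$$\sum_{b=0}^k(-1)^{k-b}\binom kb\binom{p+1+2b}{2N+1}\int_0^\infty\varphi(t)\,t^{p+2k-2N}\,dt=0 .$$
The sum over $b$ is the coefficient of $z^{2N+1}$ in $(1+z)^{p+1}(2z+z^2)^k$. This coefficient is positive, because $k\le2N+1\le p+1+2k$. Any nonzero $\varphi\ge0$ now gives a contradiction. ∎

## 4 Stability analysis

The goal of this section is to bound $\mathsf G$ independently of $p$. The weights vary slowly across a stencil when $j\gg p$, and rapidly when $j\ll p$. Since $\mathsf Q$ does not depend on $\mathsf C$, we are free to use a different $\mathsf C$ in each region.

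### 4.1 Nodes far from the origin

The first lemma shows that the penalty is a small correction to the central difference when $j\gg p$. It also supplies the cancellation needed in Section 5.

**Lemma 2.** *There is a $\Lambda$, depending only on $N$, such that the following statements hold whenever $\rho:=i/p\ge\Lambda$.*

1. *If $|l-i|\le N$, then $\frac12i^p\le w_l\le2i^p$ and $|\mathsf G_{il}-\alpha_{l-i}|\lesssim1/\rho$.*
2. *If a polynomial $g$ satisfies $|g|\le A$ on the complex disc $|z-i|\le\rho/2$, then*
$$|(\mathsf G\mathbf g)_i-g'(r_i)|+|(\mathsf D\mathbf g)_i-\operatorname{div}g(r_i)|\lesssim A\rho^{-2N-1}.$$

*Proof.* We take $\mathsf C=\mathsf C^0$, and we increase $\Lambda$ finitely many times in the course of the proof. On the disc we have $i/2\le|z|\le3i/2$ and $\frac12i^p\le|z|^p\le2i^p$. This gives the bounds on $w_l$.

*Step 1: a formula for $\Sigma_j$.* Let $j\ge M+2N$ and $f=r^pq$. We interchange the sums in (8) and use the exactness of $\mathsf C^0$ on $e$. This gives $\Sigma_j(q,e)=F_j(qe)-\Phi_j$, where
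$$\Phi_j=\sum_{a=1}^N\alpha_a\sum_{m=j-a+1}^j\big[f(r_m)e(r_{m+a})+f(r_{m+a})e(r_m)\big].$$
Both $\Phi_j$ and the term $(\mathcal B(fe))(y_j)$ in (5) are translation-invariant bilinear forms in $f$ and $e$. Hence
$$\Sigma_j(q,e)=Z(qe)+\sum_{m,n\ge0}\phi_{mn}\,f^{(m)}(y_j)\,e^{(n)}(y_j). \tag{13}$$
The coefficients $\phi_{mn}$ are found by inserting exponentials. The difference $\Phi_j-\Phi_{j-1}$ equals $f$ times the central difference of $e$, plus $e$ times the central difference of $f$, so
$$\sum_{m,n}\phi_{mn}\xi^m\eta^n=\frac{\xi+\eta-\hat\alpha(\xi)-\hat\alpha(\eta)}{2\sinh\frac{\xi+\eta}2}.$$
This function is holomorphic for $|\xi+\eta|<2\pi$, because the part coming from $\Phi_j$ is a finite sum of exponentials. Its numerator vanishes to order $2N+1$ at the origin, and its denominator to order one. Thus $|\phi_{mn}|\lesssim1$, and $\phi_{mn}=0$ for $m+n<2N$.

*Step 2: the penalty coefficients.* By (13), $c_{j,k}$ is a polynomial in $j$ for $j\ge M+2N$. We replace $j$ by a complex number $z$ and claim that
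$$|c_{z,k}|\lesssim i^{p+1+N+k}\rho^{k-N}\qquad\text{for }|z-i|\le\rho/4. \tag{14}$$
For $|r-i|\le\rho/2$ and $0\le k\le N$, we have $|\nu_{z,k}(r)|\lesssim(i\rho)^k$. Cauchy's estimate then gives $|\nu_{z,k}^{(n)}(y_z)|\lesssim(i\rho)^k\rho^{-n}$ for $n\le2N$, and the higher derivatives vanish. Moreover, the $m$th derivative of $r^{p+1}$ at $y_z$ is $\lesssim i^{p+1}(4/\rho)^m$. By the Leibniz rule, $f=r^{p+1}\nu_{z,k}$ satisfies
$$|f^{(m)}(y_z)|\lesssim(1+m)^{2N}(4/\rho)^m\,i^{p+1}(i\rho)^k .$$
We sum over $m+n\ge2N$, with $\rho\ge8$. The series in (13) is then $\lesssim i^{p+1}(i\rho)^{N+k}\rho^{-2N}$, which is the bound in (14).

It remains to bound the $Z$ term. The coefficient of $r^{2a+1}$ in $r\nu_{z,k}\nu_{z,N}$ has modulus $\lesssim i^{2(N+k-a)}$. Hence
$$|Z(r\nu_{z,k}\nu_{z,N})|\lesssim i^{p+1+2N+2k}\sum_{a=0}^{N+k}|Z(r^{2a+1})|\,i^{-\lambda},\qquad\lambda=p+2a+1\le4Np .$$
The terms with $\lambda<2N$ vanish by (7). If $\Lambda\ge8MN$, then $M\lambda/i\le\frac12$, and (6) bounds each of the other terms by
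$$2(M\lambda/i)^{2N}\,2^{2N-\lambda}\lesssim i^{-2N}.$$
The $Z$ term is therefore $\lesssim i^{p+1+2k}$. The right-hand side of (14) equals $i^{p+1+2k}p^{N-k}$, so the claim follows.

*Step 3: conclusion.* From (11), (12) and (14) we get $|\mathsf K_{il}|\lesssim i^p/\rho$, which proves the first statement.

For the second statement, we use the recursive definition of divided differences. Apart from a shift, the products $\mathsf T_k^T\operatorname{diag}(c_{j,k})\mathsf\Gamma$ and their transposes consist of

- one multiplication by $c_{j,k}$,
- $N+k+1$ forward or backward differences, and
- $N+k+1$ multiplications by $1/r_j$ or by $1/(r_{j+m}^2-r_j^2)$, with $1\le m\le N$.

The last multipliers are holomorphic in $j$ and $\lesssim1/i$ on $|j-i|\le\rho/4$. By Cauchy's estimate, each difference gains a factor $C/\rho$ when the radius is reduced by a fixed small fraction of $\rho$. Therefore
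$$|(\mathsf K\mathbf g)_i|+|(\mathsf K^T\mathbf g)_i|\lesssim A\sum_ki^{p+1+N+k}\rho^{k-N}(i\rho)^{-N-k-1}\lesssim A\,i^p\rho^{-2N-1}.$$
The remaining errors are the error of the central difference on $g$, and $w_i^{-1}$ times its error on $r^pg$. Cauchy's estimate for the derivative of order $2N+1$ shows that both are $\lesssim A\rho^{-2N-1}$. ∎

### 4.2 Nodes near the origin

Near the origin, the divergence has entries of size $p/j$. The one-sided representation of $\mathsf Q$ shows that they lie off the diagonal, where the growth of the weights compensates for them.

**Lemma 3.** *If $i<\Lambda p$, then $|\mathsf Q_{il}|\lesssim\sqrt{w_iw_l}$ for all $l$.*

*Proof.* We take $\mathsf C=\mathsf C^+$. This matrix is upper triangular, and its entries are $\lesssim1$. By (4), the entries of $\mathsf H\mathsf C^+$ obey the stated bound.

By (10), only indices $j<i<\Lambda p$ contribute to row $i$ of $\mathsf K$. Since $\mathsf C^+$ is upper triangular, $\Sigma_j$ involves only the weights $w_m$ with $m\le j$. Put $n=j-m+1$. For $r_m\le r\le r_j$ we have
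$$|\nu_{j,k}(r)|\lesssim(jn)^k,\qquad|r\nu_{j,k}(r)|+|\operatorname{div}(r\nu_{j,k})(r)|\lesssim(p+j)(jn)^k .$$
Inequality (4) gives $w_m\le3w_je^{-(n-1)/\Lambda}$, and so
$$|c_{j,k}|\lesssim(p+j)\,j^{N+k}\sum_{m\le j}w_mn^{2N}\lesssim(p+j)\,j^{N+k}\,w_j .$$
By (12), the $j$th term of the penalty contributes at most a constant times $(1+p/j)w_j$ to $\mathsf K_{il}$.

Finally, $l\ge j$ and $i\ge j+1$, so (4) gives $w_j\le3w_l$ and $w_j\le3w_ie^{-p/(2j)}$. Hence
$$(1+p/j)\,w_j\le3(1+p/j)\,e^{-p/(4j)}\sqrt{w_iw_l}\le12\sqrt{w_iw_l}. \qquad∎$$

The main stability result now follows.

**Theorem 2.** *There is a constant $C_N$, depending only on $N$, such that on both grids and for every $p\ge1$,*
$$\|\mathsf G\|_{\mathsf H}=\|\mathsf D\|_{\mathsf H}\le C_N/h .$$
*The scheme (2) conserves $\|\mathbf u\|_{\mathsf H}^2+\|\mathbf v\|_{\mathsf H}^2$. The classical fourth-order Runge–Kutta method does not increase this energy if $\Delta t\le2\sqrt2\,h/C_N$.*

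*Proof.* Lemmas 2 and 3 show that
$$|\mathsf Q_{il}|\lesssim\sqrt{w_iw_l}\qquad\text{for all }i,l. \tag{15}$$
Thus $\mathsf H^{-1/2}\mathsf Q\mathsf H^{-1/2}$ has $2N+1$ uniformly bounded diagonals, which gives the bound on $\mathsf G$. The operator $-\mathsf D$ is the adjoint of $\mathsf G$, so the right-hand side of (2) is skew-adjoint with the same norm. The last claim follows from the spectral theorem, because the stability region of the method contains the imaginary numbers of modulus at most $2\sqrt2$. ∎

## 5 Accuracy analysis

### 5.1 Truncation error

A smooth function of parity $\sigma\in\{0,1\}$ can be written as $\mathcal U=r^\sigma\psi(r^2)$ with $\psi$ smooth. We define
$$\mathcal U_k(r)=r^\sigma(2r)^k\psi^{(k)}(r^2),\qquad|\mathcal U|_k^2=\int_0^\infty\mathcal U_k^2\,r^p\,dr .$$
Section 5.2 identifies $|\cdot|_k$ as a Sobolev seminorm. The truncation error is
$$\tau_i(\mathcal U)=\begin{cases}(\mathsf G\mathbf u)_i-\mathcal U'(r_i),&\sigma=0,\\(\mathsf D\mathbf u)_i-\operatorname{div}\mathcal U(r_i),&\sigma=1.\end{cases}$$
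We also put $I_i=[r_{\max(1,i-N)},\,r_{i+N+1}]$.

**Theorem 3.** *Let $\mathcal U$ be smooth with parity $\sigma$. On both grids, and at every node,*
$$|\tau_i(\mathcal U)|\le C(N,p)\,h^{2N}\sum_{k=N+1-\sigma}^{2N+1}\ \sup_{s\in I_i}\big|s^{k-2N-1}\mathcal U_k(s)\big|, \tag{16}$$
*and the functions on the right are smooth up to $s=0$. On the cell-centered grid, if $\mathcal U$ has compact support, then*
$$\|\boldsymbol\tau(\mathcal U)\|_{\mathsf H}\lesssim h^{2N}|\mathcal U|_{2N+1}. \tag{17}$$

*Proof.* The function $s^{k-2N-1}\mathcal U_k$ equals $2^ks^{2k+\sigma-2N-1}\psi^{(k)}(s^2)$. The exponent is nonnegative for $k\ge N+1-\sigma$, which proves the smoothness claim.

Let $h=1$ and $\mu(s)=\max(s,\frac12)^{p/2}$, so that $\sqrt{w_l}\lesssim\mu(s)$ for $s\ge r_l$. We first prove the local estimate
$$\sqrt{w_i}\,|\tau_i(\mathcal U)|\lesssim\sum_{k=N+1-\sigma}^{2N+1}\int_{I_i}\Big(\frac ps\Big)^{2N+1-k}|\mathcal U_k(s)|\,\mu(s)\,ds, \tag{18}$$
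where, on the vertex-centered grid only, the constant may also depend on $p$.

Define
$$m_k(r;s)=\Big(\frac rs\Big)^\sigma\Big(\frac{r^2-s^2}{2s}\Big)^k .$$
We expand $\psi$ about a point to the right of the stencil, namely $b\in[r_{i+N},r_{i+N+1}]$. Taylor's theorem gives
$$\mathcal U(r)=\sum_{k=0}^{2N}\frac{\mathcal U_k(b)}{k!}\,m_k(r;b)+\mathcal R(r),\qquad\mathcal R(r)=-\frac1{(2N)!}\int_r^bm_{2N}(r;s)\,\mathcal U_{2N+1}(s)\,ds .$$
By (15), any function $g$ of parity $\sigma$ satisfies
$$\sqrt{w_i}\,|\tau_i(g)|\lesssim\sum_{|l-i|\le N}\sqrt{w_l}\,|g(r_l)|+\sqrt{w_i}\,|\partial g(r_i)|, \tag{19}$$
where $\partial g$ means $g'$ if $\sigma=0$ and $\operatorname{div}g$ if $\sigma=1$.

*The polynomial terms.* By exactness, $\tau_i(m_k(\cdot\,;b))=0$ for $k\le N-\sigma$. For the remaining $k\le2N$, we claim that
$$\sqrt{w_i}\,|\tau_i(m_k(\cdot\,;b))|\lesssim\mu(b)\,(p/b)^{2N+1-k}.$$
If $i\ge\Lambda p$, this is Lemma 2 with $A\lesssim\rho^k$, since $b\lesssim i$. If $i<\Lambda p$, then $|m_k|\lesssim1$ and $|\partial m_k|\lesssim1+p/b$ on the stencil. The claim then follows from (19), because $p/b\gtrsim1$ and $2N+1-k\ge1$.

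*The remainder.* For $r\le s$ in $I_i$, we have
$$|m_{2N}(r;s)|\lesssim1,\qquad|\partial m_{2N}(r;s)|\lesssim1+p\,(s-r)/s .$$
On the cell-centered grid, $\sqrt{w_i}\lesssim\mu(s)\,e^{-p(s-r_i)/(2s)}$ for $s\geq r_i$, and the exponential absorbs the factor $p(s-r_i)/s$. On the vertex-centered grid we bound that factor by $p$. In both cases (19) gives
$$\sqrt{w_i}\,|\tau_i(\mathcal R)|\lesssim\int_{I_i}|\mathcal U_{2N+1}|\,\mu\,ds .$$
Averaging over $b$ proves (18).

For general $h$ we apply (18) to $\mathcal U(h\,\cdot)$. Every term on the right acquires the factor $h^{2N+1}$, and the difference operators carry the factor $1/h$. Since $\mu\le C(N,p)\sqrt{w_i}$ on $I_i$, we obtain (16).

On the cell-centered grid, $\mu(s)=s^{p/2}$ on $I_i$, and the intervals $I_i$ have bounded overlap. Squaring and summing therefore gives
$$\|\boldsymbol\tau\|_{\mathsf H}\lesssim h^{2N}\sum_{k=N+1-\sigma}^{2N+1}p^{2N+1-k}\,\big\|r^{k-2N-1}\mathcal U_k\big\|_{L^2(r^pdr)} .$$
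The powers of $p$ are removed by Hardy's inequality,
$$\int_0^\infty g^2r^a\,dr\le\frac4{(a+1)^2}\int_0^\infty(g')^2r^{a+2}\,dr .$$
We apply it with $g=2^k\psi^{(k)}(r^2)$ and $a=p+2(2k+\sigma-2N-1)\ge p$. The result is
$$\big\|r^{k-2N-1}\mathcal U_k\big\|_{L^2(r^pdr)}\le\frac2{p+1}\big\|r^{k-2N}\mathcal U_{k+1}\big\|_{L^2(r^pdr)} .$$
Iterating up to $k=2N+1$ proves (17). ∎

### 5.2 Convergence

Let $\beta=(p-1)/2$, and write a function of parity $\sigma$ as a Hankel integral,
$$\mathcal U(r)=\int_0^\infty\hat{\mathcal U}(\xi)\,r^{-\beta}J_{\beta+\sigma}(\xi r)\,\xi\,d\xi .$$
The identity $(r^{-1}\partial_r)\big[r^{-\gamma}J_\gamma(\xi r)\big]=-\xi\,r^{-\gamma-1}J_{\gamma+1}(\xi r)$ and Plancherel's theorem give
$$|\mathcal U|_k^2=\int_0^\infty\xi^{2k}\,|\hat{\mathcal U}|^2\,\xi\,d\xi. \tag{20}$$
In these variables (1) reads $\partial_t\hat{\mathcal U}=\xi\hat{\mathcal V}$ and $\partial_t\hat{\mathcal V}=-\xi\hat{\mathcal U}$. Hence $E_k:=(|\mathcal U|_k^2+|\mathcal V|_k^2)^{1/2}$ is constant in time.

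**Theorem 4.** *Let (1) have smooth, compactly supported initial data, and let (2) start from their nodal values. On the cell-centered grid, the error $(\delta\mathbf u,\delta\mathbf v)$ satisfies*
$$\big(\|\delta\mathbf u(t)\|_{\mathsf H}^2+\|\delta\mathbf v(t)\|_{\mathsf H}^2\big)^{1/2}\lesssim t\,h^{2N}E_{2N+1},$$
*with a constant independent of $p$. On the vertex-centered grid, the error is $O(h^{2N})$ on bounded time intervals for each $p$.*

*Proof.* System (1) is the radial acoustic system in $\mathbb R^{p+1}$, so its solution stays smooth and compactly supported. The error solves (2) with the truncation errors as a source, and the evolution operator of (2) is unitary. We apply Duhamel's formula, with (17) on the cell-centered grid and (16) on the vertex-centered grid. ∎

### 5.3 Outer boundaries

The operators can be joined to any classical boundary closure. Let the last node be at $r=R$, and let $\hat{\mathsf D}$ be a classical SBP operator [2] with interior order $2N$ and diagonal norm $\hat{\mathsf H}$. Choose smooth functions with $\chi^2+\bar\chi^2=1$, such that $\bar\chi=0$ for $r\le R/3$ and $\chi=0$ for $r\ge2R/3$. Let $\mathsf X$, $\mathsf Y$ and $\mathsf R$ be the diagonal matrices of nodal values of $\chi$, $\bar\chi$ and $r$. We set
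$$\begin{aligned}\mathsf G_R&=\mathsf X\mathsf G\mathsf X+\mathsf Y\big(\mathsf R^{-p/2}\hat{\mathsf D}\mathsf R^{p/2}-\tfrac p2\mathsf R^{-1}\big)\mathsf Y,\\ \mathsf D_R&=\mathsf X\mathsf D\mathsf X+\mathsf Y\big(\mathsf R^{-p/2}\hat{\mathsf D}\mathsf R^{p/2}+\tfrac p2\mathsf R^{-1}\big)\mathsf Y,\end{aligned}$$
where the factors $\mathsf Y$ remove the origin from the singular terms.

For small $h$, the norms $\mathsf H$ and $\mathsf R^p\hat{\mathsf H}$ agree on $[R/3,2R/3]$, so together they define one diagonal norm $\mathsf H_R$. Because diagonal matrices commute,
$$\mathsf H_R\mathsf D_R+\mathsf G_R^T\mathsf H_R=\operatorname{diag}(0,\dots,0,R^p).$$
Furthermore, $\chi(\chi\mathcal U)'+\bar\chi(\bar\chi\mathcal U)'=\mathcal U'$, and the same identity holds for $\operatorname{div}$. For each $p$, the truncation error is therefore $O(h^{2N})$ everywhere except in the outer closure rows, where it has the order of $\hat{\mathsf D}$.

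## 6 Generalization to polar and spherical grids

Variable coefficients couple the angular modes. An energy estimate then calls for one norm that is diagonal at the physical nodes and serves every mode. Lemma 1 provides such a norm on the cell-centered grid, which we use throughout this section.

### 6.1 Cartesian derivative operators

Let $d\ge2$, and let $\mathbb H_\ell$ be the spherical harmonics of degree $\ell$ on the unit sphere of $\mathbb R^d$. Multiplication by $x_a/r$ maps $\mathbb H_\ell$ into $\mathbb H_{\ell+1}\oplus\mathbb H_{\ell-1}$. We denote its $\mathbb H_{\ell+1}$ component by $X_\ell$, suppressing the index $a$. Then $\|X_\ell\|\le1$, and the other component is $X_{\ell-1}^*$, with $X_{-1}=0$. For $Y\in\mathbb H_\ell$, the classical gradient formula is
$$\partial_{x_a}\big(u(r)Y\big)=\Big(u'-\frac\ell ru\Big)X_\ell Y+\Big(u'+\frac{\ell+d-2}ru\Big)X_{\ell-1}^*Y. \tag{21}$$
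To see this, let $H=r^\ell Y$ and apply the product rule to $ur^{-\ell}H$. For $\ell\ge1$, one uses that $x_aH-r^2\partial_{x_a}H/(2\ell+d-2)$ is harmonic.

Put $p_\ell=2\ell+d-1$, and indicate the value of $p$ by a superscript. The radial operators in (21) are approximated by
$$\mathsf L_\ell^+=\mathsf R^\ell\,\mathsf G^{(p_\ell)}\,\mathsf R^{-\ell},\qquad\mathsf L_\ell^-=\mathsf R^\ell\,\mathsf D^{(p_\ell)}\,\mathsf R^{-\ell},$$
which correspond to $\partial_r-\ell/r$ and $\partial_r+(\ell+d-1)/r$. All $p_\ell$ have the same parity, so Lemma 1 allows us to take $\mathsf H^{(p_\ell)}=\mathsf R^{2\ell}\mathsf H^{(d-1)}$. In the single norm $\mathsf H^{(d-1)}$ we then have
$$\mathsf L_\ell^-=-(\mathsf L_\ell^+)^*,\qquad\|\mathsf L_\ell^\pm\|\le C_N/h. \tag{22}$$

In the angles, we use any positive cubature that is exact for degree $2L$, with diagonal weight matrix $\mathsf B$. Examples are equispaced nodes for $d=2$ and a Gauss latitude–longitude grid for $d=3$. Sampling embeds $\bigoplus_{\ell\le L}\mathbb H_\ell$ isometrically in the space of nodal vectors. Let $\mathsf P_\ell$ be the $\mathsf B$-orthogonal projection onto the image of $\mathbb H_\ell$. On the product grid, we define
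$$\mathsf D_{x_a}=\sum_{\ell=0}^{L-1}\big(\mathsf L_\ell^+\otimes X_\ell\mathsf P_\ell+\mathsf L_\ell^-\otimes X_\ell^*\mathsf P_{\ell+1}\big),$$
and we write $\|\cdot\|_h$ for the diagonal norm $\mathsf H^{(d-1)}\otimes\mathsf B$.

**Theorem 5.** *The operator $\mathsf D_{x_a}$ is skew-adjoint, and $\|\mathsf D_{x_a}\|_h\le2C_N/h$ for all $d$ and $L$. Let $\mathcal W\in C_c^\infty(\mathbb R^d)$.*

1. *If $\mathcal W$ contains only harmonics of degree less than $L$, then*
$$\|\mathsf D_{x_a}\mathbf w-\partial_{x_a}\mathcal W\|_h\lesssim h^{2N}\|\mathcal W\|_{\dot H^{2N+1}} .$$
2. *For general $\mathcal W$, if $h\le1$ and $L\ge1/h$, the error is at most $Ch^{2N}$. Here $C$ depends only on $N$, $d$, the radius of a ball about the origin containing the support, and finitely many derivatives of $\mathcal W$.*

*Proof.* Skew-adjointness follows from (22). The raising terms have mutually orthogonal domains and mutually orthogonal ranges, so their sum has norm at most $C_N/h$. The same is true of the lowering terms.

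For the first estimate, expand $\mathcal W$ in orthonormal harmonics. Each term has the form $r^\ell\mathcal U(r)Y$, with $\mathcal U$ smooth and even. The Fourier transform of such a term is a Hankel transform of order $\ell+d/2-1=(p_\ell-1)/2$ times the same harmonic [16, Ch. IV, Thm. 3.10]. By (20), the terms are therefore orthogonal in $\dot H^k$, and
$$\|r^\ell\mathcal UY\|_{\dot H^k}=|\mathcal U|_k^{(p_\ell)} .$$
For $\ell\ge1$, the definition of the seminorm shows that this also equals $|r\mathcal U|_k^{(p_{\ell-1})}$. By (21), the error on this term is
$$\mathsf R^\ell\boldsymbol\tau^{(p_\ell)}(\mathcal U)\otimes X_\ell Y+\mathsf R^{\ell-1}\boldsymbol\tau^{(p_{\ell-1})}(r\mathcal U)\otimes X_{\ell-1}^*Y .$$
We sum the raising and lowering errors separately, using orthogonality and $\|X_\ell\|\le1$. The constant in (17) does not depend on $p$, so the first estimate follows.

For the second estimate, let $\mathcal T$ be the part of $\mathcal W$ of degree at least $L$. The first estimate applies to $\mathcal W-\mathcal T$. The angular projections are orthogonal in $H^s(\mathbb R^d)$, and the spherical Laplacian $\Delta_S$ has the eigenvalues $-\ell(\ell+d-2)$. Hence
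$$\|\mathcal T\|_{H^s}\le L^{-2N-2}\,\|\Delta_S^{N+1}\mathcal W\|_{H^s} .$$
Taking $s>d/2+1$ gives $\|\mathcal T\|_{C^1}\le Ch^{2N+2}$. The function $\mathcal T$ is supported in the same ball as $\mathcal W$, and the total weight of the nodes in that ball is bounded. The bound on $\mathsf D_{x_a}$ now shows that the error on $\mathcal T$ is $O(h^{2N+1})$. ∎

### 6.2 Symmetric hyperbolic systems

Consider the system
$$\partial_t\mathcal W+\sum_{a=1}^dA_a(x)\,\partial_{x_a}\mathcal W=0,$$
where the matrices $A_a$ are symmetric, smooth, and bounded together with their derivatives. Let $\mathsf A_a$ and $\mathsf A'$ denote multiplication at the nodes by $A_a$ and by $\sum_a\partial_{x_a}A_a$. We use the standard split form
$$\frac{d\mathbf w}{dt}+\frac12\sum_a\big(\mathsf A_a\mathsf D_{x_a}+\mathsf D_{x_a}\mathsf A_a\big)\mathbf w=\frac12\mathsf A'\mathbf w. \tag{23}$$

**Corollary 1.** *There are positive constants $c$ and $C$, independent of $h$ and $L$, such that $\|\mathbf w(t)\|_h\le e^{Ct}\|\mathbf w(0)\|_h$. The classical Runge–Kutta method satisfies the same bound if $h\le1$ and $\Delta t\le ch$. For initial data in $C_c^\infty(\mathbb R^d)$ and $L\ge1/h$, the error of (23) is $O(h^{2N})$ on bounded time intervals.*

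*Proof.* The norm is diagonal, so each $\mathsf A_a$ is self-adjoint. The sum in (23) is therefore skew-adjoint, and its norm is $O(1/h)$ by Theorem 5. The right-hand side is bounded uniformly. This gives the energy estimate. For $\Delta t\le ch$, the amplification operator differs by $O(\Delta t)$ from that of the skew-adjoint part, which is a contraction.

The exact solution is smooth and compactly supported. Theorem 5, applied to $\mathcal W$ and $A_a\mathcal W$, bounds the truncation error by $O(h^{2N})$, and Duhamel's formula completes the proof. ∎

**Remark 2.** On the grids named above, the smallest distance between nodes is at most of order $h/L$. The time step in Corollary 1 is nevertheless proportional to $h$, and no separate filtering step is applied to the solution.

## 7 Examples

We give two operators for spherical symmetry, $p=2$, with $h=1$. Both can be checked by hand.

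**Second order, cell-centered grid.** Here $w_j=(j-\frac12)^2$, and
$$\mathsf Q_{j,j+1}=\tfrac12\big(j+\tfrac12\big)\big(j-\tfrac56\big),\qquad\mathsf Q_{j+1,j}=-\tfrac12\big(j-\tfrac12\big)\big(j+\tfrac56\big).$$
The diagonal of $\mathsf Q$ makes each row sum vanish. For large $j$, the gradient is the central difference plus approximately $1/(3j)$ times the second difference, in agreement with Lemma 2.

**Fourth order, vertex-centered grid.** This is the first case for which [7] uses a non-diagonal norm. The weights
$$\mathsf H=\operatorname{diag}\big(\tfrac14,\ \tfrac34,\ 4,\ 9,\ 16,\ \dots\big)$$
are admissible. The sweep of Remark 1 gives the leading rows
$$\mathsf G=\begin{bmatrix}0&0&0&&\\-\frac43&\frac{13}{12}&\frac4{15}&-\frac1{60}&\\ \frac1{32}&-\frac{23}{40}&-\frac7{120}&\frac{193}{280}&-\frac{293}{3360}\\&\ddots&\ddots&\ddots&\ddots\end{bmatrix},\qquad\mathsf D=\begin{bmatrix}0&4&-\frac12&\\0&-\frac{13}{12}&\frac{46}{15}&-\frac{41}{60}\\&\ddots&\ddots&\ddots\end{bmatrix}.$$
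The rows of $\mathsf G$ are exact on $1$, $r^2$ and $r^4$, and the rows of $\mathsf D$ are exact on $r$ and $r^3$.

## 8 Summary and Conclusions

We constructed radial SBP operators of every even order that have one diagonal norm, the Cartesian stencil width, and full accuracy at the origin. For a given norm the operators are unique, and they are given by an interior penalty on the jumps of local interpolants. The gradient approaches the central difference away from the origin. For $p\ge2$ and orders six and higher, it cannot coincide with the central difference there if the norms are to be diagonal.

The operator norms are bounded independently of the angular mode, and on the cell-centered grid so are the error constants. These uniform bounds gave stable and convergent discretizations of symmetric hyperbolic systems on polar and spherical grids, with a time step set by the radial spacing alone.

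Some questions remain. We have not estimated $C_N$ sharply or carried out numerical experiments. The truncation error is bounded pointwise, but convergence of the solution is proved in the energy norm, and full-order pointwise convergence at the origin is left open.
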